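\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{char}

\title[Exact zero divisors and general linear forms]{Exact zero divisors and general linear forms in standard graded algebras}
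\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification}: Primary: 13D40; Secondary: 13E10, 13D02, 13A02\\
\textit{Keywords}: Exact zero divisors, Hilbert functions, Lefschetz properties, Jordan type}

\begin{document}

\begin{abstract}
We prove a conjecture of Eddings and Vraciu: if the general linear form of a standard graded algebra $R$ is an exact zero divisor whose annihilator is generated in degree $d-1$, then $\dim R_d=\dim R_{d-1}-1$. We deduce it from a maximal rank theorem which requires only one exact pair, of arbitrary degrees. The statement holds precisely in characteristic $0$ and in characteristic $p>d$. We describe all the Hilbert functions that occur, and we extend the result to non-homogeneous elements and to square matrices.
\end{abstract}

\maketitle

\section*{Introduction}

In this article we determine the Hilbert functions of the standard graded algebras whose general linear form is an exact zero divisor. Let $R=\bigoplus_{i\geq 0}R_i$ be a standard graded algebra over an infinite field $\bK$. Two non-zero elements $x,y$ of its irrelevant ideal form an {\it exact pair} if
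$$(0:x)=(y)\qquad\mbox{and}\qquad (0:y)=(x),$$
and each of them is then called an {\it exact zero divisor}. The notion was introduced by Henriques and \c{S}ega in \cite{HS}.

The basic examples are the two factors of a reducible minimal equation of a complete intersection, but exact pairs also live in rings which are far from being Gorenstein. Their interest is homological. Multiplication by $x$ and by $y$ gives a periodic free resolution of $R/(x)$, and this is the simplest source of non-free totally reflexive modules. An exact pair also puts conditions on the Hilbert function of $R$, which are studied in \cite{KSV}.
\medskip

Let us review what is known about algebras with many exact zero divisors. When $R_3=0$ and $R$ is not Gorenstein, Yoshino \cite{Yos} showed that a non-free totally reflexive module can exist only if $\dim R_2=\dim R_1-1$ and $R$ is presented by quadrics. By a result of Conca \cite{Con}, the general algebra of this kind does have exact zero divisors. Still for $R_3=0$, it is proved in \cite{CJRSW} that, as soon as one exact pair exists, the general linear form is an exact zero divisor. Eddings and Vraciu asked what this last property says about the Hilbert function when nothing is assumed on $R_3$. Working over an algebraically closed field of characteristic $0$, they proposed the following answer.

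\begin{conjecture*}[{\cite[Conjecture 2.2]{EV}}]
Assume that the general linear form of $R$ forms an exact pair with a form of degree $d-1$. Then $\dim R_d=\dim R_{d-1}-1$.
\end{conjecture*}

In \cite{EV} the conjecture is proved for monomial algebras, and for algebras presented by quadratic monomials together with one quadratic binomial. We prove it in general, as a consequence of our main result.

\begin{theorem*}[Theorem \ref{THM:main}]
Let $(x,y)$ be an exact pair in $R$, with $x\in R_e$ and $y\in R_{d-e}$. Assume that $\ch\bK=0$ or $\ch\bK>d/e$. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item multiplication by a general form of degree $e$ is injective on $R_{d-e}$;
\item $(R/(x))_d=0$ and $\dim R_d=\dim R_{d-e}-1$.
\end{enumerate}
\end{theorem*}

Notice that $x$ is not required to be general. For $e=1$ the theorem says that a single linear exact zero divisor forces the weak Lefschetz property in degree $d-1$. For complete intersections this property was obtained in \cite{MN,Ila,AR}.

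It follows that the Hilbert series of the algebras in the conjecture are exactly the products
$$(1+t+\dots+t^{d-1})H_B(t),$$
where $B$ is a standard graded algebra with $B_d=0$ (Theorem \ref{THM:hilbert}). The bound on the characteristic is sharp for linear forms: the conjectured equality fails for every $d$ and every prime $p\leq d$.
\medskip

Our second result shows that nothing changes if linear forms are replaced by arbitrary elements of the maximal ideal $\fm$.

\begin{theorem*}[Theorem \ref{THM:lifting}]
Let $R$ be Artinian and let $M$ be a finitely generated $R$-module. For a general linear form $\ell$ and for every $q\in\fm^2$, the elements $\ell$ and $\ell+q$ have the same Jordan type on $M$, and their kernels on $M$ have the same minimal number of generators.
\end{theorem*}

In particular, the generic Jordan type of a standard graded Artinian algebra is its generic linear Jordan type. This answers a question of Iarrobino, Macias Marques and McDaniel (see \cite[Section 2]{IMM} and \cite[Section 5]{JM}). The assertion on Jordan types can also be deduced from a theorem of Friedlander, Pevtsova and Suslin on commuting nilpotent matrices \cite[Section 1]{FPS}. What we add, and what is needed for exact zero divisors, is the assertion on generators.
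\medskip

The proof of the main theorem consists in differentiating the relation $xy=0$ to all orders along a line and then counting dimensions. The first order version of this differentiation is used for Lefschetz properties in \cite{BFP} and \cite[Section 1]{BF}. The closest earlier statement is the Socle Lemma of Huneke and Ulrich \cite{HU}. Through duality it gives another way to the conjecture in characteristic $0$, which does not seem to have been noticed (see Remark \ref{REM:socle}). That argument needs the general linear form to be exact, while Theorem \ref{THM:main} needs only one pair.
\medskip

The article is organized as follows. Section \ref{SEC:notation} fixes the notation and collects some elementary lemmas. In Section \ref{SEC:main} we prove the main theorem and the conjecture. In Section \ref{SEC:hilbert} we classify the Hilbert functions and show by examples that the hypotheses are needed. Section \ref{SEC:lifting} is devoted to non-homogeneous elements, and Section \ref{SEC:matrices} to square matrices.

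\section{Notation, preliminaries and technical lemmas}
\label{SEC:notation}

The field $\bK$ is always infinite. We denote by $R$ a standard graded algebra, so that $R_0=\bK$ and $R$ is generated by the finite dimensional space $R_1$. We write $\fm$ for its irrelevant ideal and $H_M(t)$ for the Hilbert series of a graded module $M$.

A property holds for the {\bf general} element of a vector space if it holds on a non-empty Zariski open subset. Since $\bK$ is infinite, finitely many such subsets always meet. We will often use that the rank of a matrix with polynomial entries takes its maximum at the general point, and that this maximum is the rank over the field of rational functions.

\begin{definition}
An exact pair $(x,y)$ has {\bf type $(e,d)$} if $x\in R_e$ and $y\in R_{d-e}$. In this case $d>e\geq 1$, and we say that $x$ is an exact zero divisor of type $(e,d)$.
\end{definition}

Exact pairs in a local ring are defined as in the Introduction, using the maximal ideal. The next lemma recalls two standard ways to recognize them.

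\begin{lemma}
\label{LEM:pairs}
The following properties hold.
\begin{enumerate}[(a)]
\item Let $x,y$ be non-zero divisors in the maximal ideal of a local ring $T$, or homogeneous non-zero divisors of positive degree in a standard graded algebra $T$. Then their classes form an exact pair in $T/(xy)$.
\item A non-zero element $x$ of the maximal ideal of an Artinian local ring $A$ is an exact zero divisor if and only if $(0:x)$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, if $xa=xyb$ in $T$ then $a=yb$, and the same argument applies to $y$. The two classes are not zero because $x$ and $y$ are not units.

For $(b)$, assume $(0:x)=(y)$. Then $y$ is neither zero nor a unit, and $(x)\subseteq (0:y)$. The length of each of these two ideals is the length of $A$ minus the length of $(y)$, so they coincide.
\end{proof}

Only a numerical consequence of exactness enters our argument. We isolate it, in order to use it again in Section \ref{SEC:matrices}.

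\begin{definition}
\label{DEF:balanced}
Let $M$ be a finitely generated graded $R$-module, generated in degree $0$, and let $\varphi:M\to M$ be an $R$-linear map which raises degrees by $e\geq 1$. Set $N=\ker\varphi$ and $C=\coker\varphi$, with the gradings induced by $M$. For $d>e$, we say that $\varphi$ is {\bf balanced of type $(e,d)$} if
$$N=R\cdot N_{d-e}\qquad\mbox{and}\qquad H_N(t)=t^{d-e}H_C(t).$$
\end{definition}

\begin{remark}
\label{REM:balanced}
If $(x,y)$ is an exact pair of type $(e,d)$, multiplication by $y$ identifies $R/(x)$ with $(y)=(0:x)$ and raises degrees by $d-e$. Hence multiplication by $x$ on $R$ is balanced of type $(e,d)$.
\end{remark}

\begin{lemma}
\label{LEM:numerics}
Let $\varphi$ be balanced of type $(e,d)$ and set $c_i=\dim C_i$. Then
\begin{enumerate}[(a)]
\item $\dim M_i-\dim M_{i-e}=c_i-c_{i-d}$ for all $i$, that is, $(1-t^e)H_M(t)=(1-t^d)H_C(t)$;
\item $\sum_{a=0}^{e-1}\dim M_{d-e+a}=\sum_{i=0}^{d-1}c_i$.
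\end{enumerate}
\end{lemma}

\begin{proof}
Claim $(a)$ follows from the exact sequence
$$0\to N_{i-e}\to M_{i-e}\to M_i\to C_i\to 0,$$
since $\dim N_{i-e}=c_{i-d}$. Adding these equalities for $i=0,\dots,d-1$ gives $(b)$.
\end{proof}

Finally, we need the following fact from linear algebra.

\begin{lemma}
\label{LEM:constantrank}
Let $\cO=\bK[[u_1,\dots,u_s]]$ and let $\Phi:\cO^a\to\cO^b$ be a matrix whose rank over the fraction field of $\cO$ equals the rank of $\Phi(0)$. Then the kernel, the image and the cokernel of $\Phi$ are free $\cO$-modules, and evaluation at $0$ maps $\ker\Phi$ onto $\ker\Phi(0)$.
\end{lemma}

\begin{proof}
Let $r=\rk\Phi(0)$. Some minor of order $r$ is a unit of $\cO$. After changes of bases, $\Phi$ is therefore block diagonal, with an identity block of order $r$. The other block is zero by the assumption on the rank, and all the claims follow.
\end{proof}

\section{Maximal rank in the degree of an exact pair}
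\label{SEC:main}

This section contains the proof of the main result, whose complete statement is the following.

\begin{theorem}
\label{THM:main}
Let $(x,y)$ be an exact pair of type $(e,d)$ in $R$, and assume that $\ch\bK=0$ or $\ch\bK>d/e$. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item multiplication by a general form of degree $e$ is injective on $R_{d-e}$;
\item $(R/(x))_d=0$ and $\dim R_d=\dim R_{d-e}-1$.
\end{enumerate}
In case (ii) the algebra $R$ is Artinian, the map $x\cdot:R_i\to R_{i+e}$ has maximal rank for every $i$, and the general form of degree $e$ is an exact zero divisor of type $(e,d)$.
\end{theorem}

The essential step is Proposition \ref{PROP:count}. As it holds for any balanced endomorphism, we postpone it to Subsection \ref{SUBSEC:prep} and first show how the theorem follows from it.

\begin{proof}[Proof of Theorem \ref{THM:main}]
The two cases exclude each other for dimension reasons. Assume that $(i)$ fails. Injectivity is an open condition, so every form of degree $e$ has a non-zero kernel on $R_{d-e}$. The kernel of $x$ on $R_{d-e}$ is the line spanned by $y$, hence it has the least possible dimension. By Remark \ref{REM:balanced} we can apply Proposition \ref{PROP:count} to multiplication by $x$. Setting $B=R/(x)$, we obtain $B_d=0$. Lemma \ref{LEM:numerics}$(a)$ then gives
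$$\dim R_d-\dim R_{d-e}=\dim B_d-\dim B_0=-1,$$
so $(ii)$ holds.
\medskip

Now assume $(ii)$. As $B$ is standard graded, $B_i=0$ for $i\geq d$. Thus
$$H_R(t)=\frac{1-t^d}{1-t^e}\,H_B(t)$$
has no pole at $t=1$, and $R$ is Artinian. The map $x\cdot:R_i\to R_{i+e}$ is injective for $i<d-e$ and surjective for $i\geq d-e$.

Let $U\subseteq R_e$ be the open set of forms having maximal rank in every degree. It contains $x$. For $x'\in U$ we have $\dim(0:x')=\dim(0:x)$, and the kernel of $x'$ on $R_{d-e}$ is a line. On a neighbourhood of $x$, Cramer's rule gives a generator $y'$ of this line which is a regular function of $x'$. By semicontinuity of the rank, on a smaller neighbourhood we have
$$\dim (y')\geq\dim (y)=\dim(0:x)=\dim(0:x'),$$
where dimensions are taken over $\bK$. Since $(y')\subseteq(0:x')$, these two ideals are equal. We conclude by Lemma \ref{LEM:pairs}$(b)$.
\end{proof}

For $e=1$ and $\ch\bK=0$, the following consequence is the conjecture of Eddings and Vraciu. (Their formulation also allows $d=1$. In that case $R=\bK$ and there is nothing to prove.)

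\begin{corollary}
\label{COR:EV}
Assume that the general form of degree $e$ of $R$ is an exact zero divisor of type $(e,d)$, and that $\ch\bK=0$ or $\ch\bK>d/e$. Then
$$\dim R_d=\dim R_{d-e}-1.$$
Moreover, $R$ is Artinian and the general form of degree $e$ has maximal rank in every degree.
\end{corollary}

\begin{proof}
The general form of degree $e$ kills a non-zero element of $R_{d-e}$, so we are in case $(ii)$ of Theorem \ref{THM:main}.
\end{proof}

The other alternative gives back the injectivity results of \cite{MN,Ila,AR} mentioned in the Introduction, together with a bound on the characteristic.

\begin{corollary}
Let $P$ be a polynomial ring in $n\geq 3$ variables and let $R=P/I$, where $I$ is generated by a regular sequence of forms of degree at least $d\geq 2$. If $\ch\bK=0$ or $\ch\bK>d$, multiplication by a general linear form is injective on $R_{d-1}$.
\end{corollary}

\begin{proof}
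We may assume that $\ell Q\in I$ for some non-zero $\ell\in P_1$ and $Q\in P_{d-1}$. Then $\ell Q$ belongs to a minimal system of generators $g_1,\dots,g_{c-1},\ell Q$ of $I$, which is a regular sequence. By Lemma \ref{LEM:pairs}$(a)$, the pair $(\ell,Q)$ is exact in $R$. The algebra $R/(\ell)$ is defined by $c-1\leq n-1$ forms of degree at least $d$ in $n-1$ variables. Since $\binom{n+d-2}{d}\geq n$, it is not zero in degree $d$. Hence we are in case $(i)$.
\end{proof}

\subsection{Preparatory results on modules}
\label{SUBSEC:prep}

Let $M,\varphi,N$ and $C$ be as in Definition \ref{DEF:balanced}. For $v\in R_e$ we denote by $\varphi+v$ the sum of $\varphi$ and multiplication by $v$. For an integer $i$, consider the condition
\begin{equation}
\label{EQ:minimal}
\dim\ker\left(\varphi+v:M_i\to M_{i+e}\right)\geq\dim N_i\qquad\mbox{for all } v\in R_e.
\end{equation}

\begin{proposition}
\label{PROP:powers}
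Assume \eqref{EQ:minimal}. Then $v^jN_i\subseteq\varphi^j(M_i)$ for all $v\in R_e$ and all $j\geq 0$. If $j!\neq 0$ in $\bK$, then
$$R_{je}\cdot N_i\subseteq\varphi^j(M_i).$$
\end{proposition}

\begin{proof}
Fix $v\in R_e$ and $z_0\in N_i$. By \eqref{EQ:minimal}, the rank of $\varphi+\lambda v$ on $M_i$, for $\lambda\in\bK$, is largest at $\lambda=0$. So Lemma \ref{LEM:constantrank} applies to the matrix
$$\varphi+uv:M_i[[u]]\to M_{i+e}[[u]].$$
It yields elements $z_1,z_2,\ldots\in M_i$ such that
$$(\varphi+uv)(z_0+uz_1+u^2z_2+\cdots)=0.$$
Comparing coefficients, we find $vz_{j-1}=-\varphi(z_j)$ for all $j\geq 1$. Since $\varphi$ commutes with $v$, induction on $j$ gives
$$v^jz_0=(-1)^j\varphi^j(z_j).$$

If $j!\neq 0$, polarization shows that the $j$-th powers of the elements of $R_e$ span the same space as the products of $j$ elements of $R_e$. This space is $R_{je}$, because $R$ is standard graded.
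\end{proof}

\begin{proposition}
\label{PROP:count}
Let $\varphi$ be balanced of type $(e,d)$, and assume that $\ch\bK=0$ or $\ch\bK>d/e$. If \eqref{EQ:minimal} holds for $i=d-e$, then $C_d=0$.
\end{proposition}

\begin{proof}
Set $D=d-e$ and $c_i=\dim C_i$. Fix $a\in\{0,\dots,e-1\}$ and consider the subspaces
$$Z_j=\{z\in M_{D+a}\ |\ \varphi^j(z)=0\},\qquad 0=Z_0\subseteq Z_1\subseteq Z_2\subseteq\cdots.$$
The map $\varphi^j$ sends $Z_{j+1}$ to $N_{D+a+je}$, with kernel $Z_j$.

We claim that it is onto whenever $a+je\leq d$. In this range $j\leq d/e$, so $j!\neq 0$ in $\bK$. As $N$ is generated by $N_D$, Proposition \ref{PROP:powers} gives
$$N_{D+a+je}=R_a\cdot R_{je}\cdot N_D\subseteq R_a\cdot\varphi^j(M_D)\subseteq\varphi^j(M_{D+a}).$$
An element of $M_{D+a}$ which is sent into $N$ by $\varphi^j$ lies in $Z_{j+1}$, so the claim is proved.
\medskip

Since $\varphi$ is balanced, for $a+je\leq d$ we obtain
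$$\dim Z_{j+1}-\dim Z_j=\dim N_{D+a+je}=c_{a+je}.$$
Adding over $j$, we get
$$\sum_{j\geq 0,\ a+je\leq d}c_{a+je}\leq\dim M_{D+a}.$$
Now we add over $a$. Each integer between $0$ and $d$ occurs exactly once as $a+je$. Therefore, by Lemma \ref{LEM:numerics}$(b)$,
$$\sum_{i=0}^{d}c_i\leq\sum_{a=0}^{e-1}\dim M_{D+a}=\sum_{i=0}^{d-1}c_i.$$
This forces $c_d=0$.
\end{proof}

\begin{remark}
\label{REM:socle}
Let $\ch\bK=0$, let $R$ be Artinian and let $\ell$ be a general linear form. Applied to the graded dual of $R$, the Socle Lemma of \cite{HU} says that the top degree of $R/(\ell)$ is at most the largest degree of a minimal generator of $(0:\ell)$. If $\ell$ is an exact zero divisor of type $(1,d)$, this gives again $(R/(\ell))_d=0$. We make no use of this remark.
\end{remark}

\section{Hilbert functions and examples}
\label{SEC:hilbert}

We can now give a full answer to the question behind the conjecture \cite[Question 2.1]{EV}. The existence part rests on the following construction, which extends \cite[Example 3.3]{EV}.

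\begin{lemma}
\label{LEM:construction}
Let $d\geq 2$ and let $B$ be a standard graded algebra such that $b^d=0$ for all $b\in B_1$. Then the general linear form of $R=B[z]/(z^d)$ is an exact zero divisor of type $(1,d)$.
\end{lemma}

\begin{proof}
Up to a scalar, the general linear form is $z-b$ with $b\in B_1$. In $B[z]$ we have
$$z^d=z^d-b^d=(z-b)(z^{d-1}+z^{d-2}b+\dots+b^{d-1}).$$
Both factors are monic in $z$, hence they are non-zero divisors. We conclude by Lemma \ref{LEM:pairs}$(a)$.
\end{proof}

\begin{theorem}
\label{THM:hilbert}
Let $d\geq 2$ and assume that $\ch\bK=0$ or $\ch\bK>d$. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item the general linear form of $R$ is an exact zero divisor of type $(1,d)$;
\item $R$ has an exact pair of type $(1,d)$ and $\dim R_d<\dim R_{d-1}$.
\end{enumerate}
An algebra satisfying them has the weak Lefschetz property, vanishes in degree $2d-1$ and is presented by forms of degree at most $d$. The Hilbert series of these algebras are exactly the polynomials
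$$(1+t+\dots+t^{d-1})H_B(t),$$
where $B$ ranges over the standard graded algebras with $B_d=0$.
\end{theorem}

\begin{proof}
Each of the two conditions provides an exact pair $(\ell,Q)$ of type $(1,d)$ and excludes case $(i)$ of Theorem \ref{THM:main}. Case $(ii)$, in turn, implies both conditions and the weak Lefschetz property.

The algebra $B=R/(\ell)$ satisfies $B_d=0$. Lemma \ref{LEM:numerics}$(a)$ shows that $H_R$ has the stated form, so its degree is at most $2d-2$. Conversely, every polynomial of this form occurs, by Lemma \ref{LEM:construction}.
\medskip

Finally, write $R=P/I$ with $P$ the symmetric algebra of $R_1$, and lift $\ell$ and $Q$ to $P$. Let $I'$ be the ideal generated by the forms of $I$ of degree at most $d$. As $I'+(\ell)$ contains $P_d$, any $f\in I_j$ with $j>d$ can be written as $f=f'+\ell g$ with $f'\in I'_j$ and $g\in P_{j-1}$. Then $\ell g\in I$, so $g\in I+(Q)$ by exactness. Since $\ell Q\in I'$, we get $f\in I'+\ell I_{j-1}$. Induction on $j$ gives $I=I'$.
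\end{proof}

For $d=2$ we obtain $R_3=0$. Thus, in characteristic different from $2$, the algebras considered in \cite{Con,CJRSW}, namely those with $R_3=0$, are the only ones in which the general linear form can have a linear partner.

We end the section with three examples which show the limits of these statements.

\begin{example}
\label{EX:char}
The bound on the characteristic is sharp. Let $\ch\bK=p>0$ and $d\geq p$, and set
$$B=\bK[w_1,\dots,w_d]/(w_1^2,\dots,w_d^2),\qquad R=B[z]/(z^d).$$
Every $b\in B_1$ satisfies $b^p=0$, hence $b^d=0$. By Lemma \ref{LEM:construction}, the general linear form of $R$ is an exact zero divisor of type $(1,d)$. Nevertheless,
$$\dim R_d-\dim R_{d-1}=\dim B_d-\dim B_0=0.$$
\end{example}

\begin{example}
An exact pair of type $(1,d)$ does not force maximal rank one degree further. Set
$$B=\bK[u_1,u_2,w]/(w^2,u_1w,u_2w),\qquad R=B[z]/(z^d).$$
The pair $(z,z^{d-1})$ is exact. The non-zero element $z^{d-1}w\in R_d$ is killed by $\fm$. Moreover, $R/(\ell)$ has positive Krull dimension for every linear form $\ell$. Hence $\ell\cdot:R_d\to R_{d+1}$ is never injective and never surjective.
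\end{example}

\begin{example}
The grading of the ring is essential. Let $\ch\bK=0$ and consider
$$T=\bK[[u,v,w]]/(uw,vw,uv(u+v)),\qquad f=w^2+u^3+2v^3.$$
The ring $T$ is reduced, with four lines as branches, and $f$ vanishes identically on none of them. Let $x=\alpha u+\beta v+\gamma w$ be general. Then $T/(x)$ has Hilbert function $(1,2,1)$, so all cubics lie in $(x)$. Also $w^2=\gamma^{-1}xw$. Hence $f=xy$, where $y$ is the sum of $\gamma^{-1}w$ and a quadric.

By Lemma \ref{LEM:pairs}$(a)$, the pair $(x,y)$ is exact in the Artinian local ring $A=T/(f)$, and both elements have order $1$. However, the square of the maximal ideal of $A/(x)=T/(x)$ is not zero.
\end{example}

\section{A lifting result for non-homogeneous elements}
\label{SEC:lifting}

The last example shows that the ring has to be graded. Here we prove that the exact zero divisors need not be homogeneous. In this section $R\neq\bK$ is Artinian, the characteristic is arbitrary, and $M$ is a finitely generated $R$-module, not necessarily graded.

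The {\bf Jordan type} of $a\in\fm$ on $M$ is the partition given by the sizes of the Jordan blocks of multiplication by $a$. It carries the same information as the ranks of the powers of $a$. It is constant for general $a\in\fm$, and its value is then called the {\bf generic Jordan type} of $M$. The {\bf generic linear Jordan type} is defined in the same way, with $R_1$ in place of $\fm$.

Let $U_M\subseteq R_1$ be the non-empty open set of the non-zero forms $\ell$ such that, for every $j$, the rank of $\ell^j$ on $M$ is the largest among the $j$-th powers of linear forms.

\begin{theorem}
\label{THM:lifting}
Let $\ell\in U_M$ and $q\in\fm^2$. For every $j\geq 1$, the modules $(0:_M\ell^j)$ and $(0:_M(\ell+q)^j)$ have the same dimension and the same minimal number of generators. In particular, $\ell$ and $\ell+q$ have the same Jordan type, and the generic Jordan type of $M$ equals its generic linear Jordan type.
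\end{theorem}

\begin{proof}
Let $v_1,\dots,v_s$ be a basis of $R_1$ and write $q=\sum_i b_iv_i$ with $b_i\in\fm$. Set $\cO=\bK[[u_1,\dots,u_s]]$ and $\tilde R=R\otimes_{\bK}\cO$. This is a local ring of dimension $s$. Its only minimal prime is $\fm\tilde R$, with quotient $\cO$. Write $u-b$ for the sequence $u_1-b_1,\dots,u_s-b_s$. It is a system of parameters of $\tilde R$, and its image in $\cO$ is $u_1,\dots,u_s$.

Let $L$ be an $\tilde R$-module which is free of finite rank $r>0$ over $\cO$. Then $L$ is a maximal Cohen--Macaulay module. Hence $u-b$ is a regular sequence on $L$, and the length of $L/(u-b)L$ is the multiplicity $e(u-b;L)$. The associativity formula for multiplicities \cite[Section 4.7]{BH} gives
\begin{equation}
\label{EQ:mult}
\dim L/(u-b)L=e(u-b;L)=r\cdot e(u_1,\dots,u_s;\cO)=r.
\end{equation}
Since $u-b$ is also regular on $\tilde R$, we have $\operatorname{Tor}_1^{\tilde R}(L,\tilde R/(u-b))=0$.
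\medskip

Now let $\Phi$ be multiplication by $(\ell+\sum_i u_iv_i)^j$ on $\tilde M=M\otimes_{\bK}\cO$. As $\ell\in U_M$, Lemma \ref{LEM:constantrank} applies. Thus the kernel $\cN$, the image $\cI$ and the cokernel $\cC$ of $\Phi$ are $\tilde R$-modules which are free over $\cO$. By the vanishing of $\operatorname{Tor}_1$, the sequences
$$0\to\cN\to\tilde M\to\cI\to 0,\qquad 0\to\cI\to\tilde M\to\cC\to 0$$
remain exact modulo $u-b$. The $b_i$ are nilpotent, so the substitution $u_i\mapsto b_i$ identifies $\tilde M/(u-b)\tilde M$ with $M$, and turns $\Phi$ into $(\ell+q)^j$. We obtain
$$(0:_M(\ell+q)^j)\simeq\cN/(u-b)\cN.$$
By \eqref{EQ:mult}, the dimension of this module is the rank of $\cN$ over $\cO$. Its minimal number of generators is the dimension of
$$\cN/(\fm,u-b)\cN=\cN/(\fm,u_1,\dots,u_s)\cN.$$
Neither number depends on $b$, so both are the same as for $q=0$. The last claim follows because $U_M+\fm^2$ is a non-empty open subset of $\fm$.
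\end{proof}

\begin{corollary}
The general element of $\fm$ is an exact zero divisor if and only if the general linear form is one. In this case the general linear form has type $(1,d)$ for some $d$, and Theorem \ref{THM:hilbert} applies if $\ch\bK=0$ or $\ch\bK>d$.
\end{corollary}

\begin{proof}
Let $\ell\in U_R$ and $q\in\fm^2$. By Theorem \ref{THM:lifting} and Lemma \ref{LEM:pairs}$(b)$, the element $\ell+q$ is an exact zero divisor if and only if $\ell$ is. This proves the equivalence. A principal homogeneous ideal $(0:\ell)$ has a homogeneous generator. Its degree is the least $i$ such that $\ell$ is not injective on $R_i$, which is constant for general $\ell$.
\end{proof}

\begin{remark}
Let $A$ be a positively graded Artinian algebra which is not generated in degree $1$. On $M=A/(A_1)$ all linear forms act as zero, while the general element of the maximal ideal does not. Hence the generic and the generic linear Jordan types agree for all graded modules exactly when the algebra is standard graded.
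\end{remark}

\section{Some results for square matrices}
\label{SEC:matrices}

An exact pair gives a resolution whose Betti numbers are all equal to $1$. In this last section we show that Corollary \ref{COR:EV} holds for any constant value of the Betti numbers, with no periodicity assumption.

Let $n\geq 1$ and $d>e\geq 1$. We say that an $n\times n$ matrix $X$ with entries in $R_e$ has {\bf type $(e,d)$} if its cokernel has a graded free resolution of the form
$$\cdots\to R(-2d)^n\to R(-d-e)^n\to R(-d)^n\to R(-e)^n\xrightarrow{\ X\ }R^n,$$
where the degrees of the entries are alternately $e$ and $d-e$.

\begin{theorem}
\label{THM:matrices}
Assume that $\ch\bK=0$ or $\ch\bK>d/e$. If, for some $n$, the general $n\times n$ matrix with entries in $R_e$ has type $(e,d)$, then
$$\dim R_d=\dim R_{d-e}-1\qquad\mbox{and}\qquad R_{2d-e}=0.$$
\end{theorem}

\begin{proof}
Choose $X$ of type $(e,d)$ such that its rank on $R_{d-e}^n$ is the largest possible. Regard it as an endomorphism $\varphi$ of $M=R^n$ which raises degrees by $e$, with kernel $N$ and cokernel $C$.

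Deleting the last two terms of the resolution of $C$ gives a resolution of $N(-e)$. Its free modules are those of the resolution of $C$, shifted by $d$. So $N$ is generated in degree $d-e$ and $t^eH_N(t)=t^dH_C(t)$. In other words, $\varphi$ is balanced of type $(e,d)$.

For $v\in R_e$, the map $\varphi+v$ is given by another matrix with entries in $R_e$. By the choice of $X$, condition \eqref{EQ:minimal} holds for $i=d-e$. Proposition \ref{PROP:count} gives $C_d=0$, and Lemma \ref{LEM:numerics}$(a)$ gives
$$n(\dim R_d-\dim R_{d-e})=\dim C_d-\dim C_0=-n.$$
Finally, $H_C$ is a polynomial of degree at most $d-1$, and $nH_R(t)=H_C(t)(1-t^d)/(1-t^e)$ has no pole at $t=1$. Hence $R$ is Artinian and $H_R$ has degree at most $2d-e-1$.
\end{proof}

For linear resolutions, this produces both the hypothesis $R_3=0$ of \cite{Yos} and the numerical condition found there.

\begin{corollary}
Let $\ch\bK\neq 2$. Assume that, for some $n\geq 1$, the cokernel of the general $n\times n$ matrix of linear forms has a linear resolution with all Betti numbers equal to $n$. Then $R_3=0$ and $\dim R_2=\dim R_1-1$.
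\end{corollary}

\begin{proof}
This is Theorem \ref{THM:matrices} with $e=1$ and $d=2$.
\end{proof}

\end{document}
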